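\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\muc}{\mu_c}
\newcommand{\muhk}{\mu_{\mathrm{HK}}}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\loj}{{\L}ojasiewicz}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Global {\L}ojasiewicz Inequality for Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

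\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of Fisher's global \loj\ inequality, with exponent
$3/4$, for the norm-square of the moment map of a unitary representation. The same
argument covers the complex and hyperk\"ahler moment maps of a torus. At each point we
divide the weights into two classes and apply the Pythagorean theorem; this replaces the
local estimates, covering arguments and induction of the earlier proof. The resulting
estimate holds on the whole vector space, and its constant does not depend on the moment
map level.
\end{abstract}

\section{Introduction}

\subsection{Moment Maps of Linear Actions} \label{sec-setup}

Let $V$ be a finite-dimensional unitary representation of a compact Lie group $G$. We
give $V$ the real part of its Hermitian product, and identify $\fg$ with $\fg^\ast$ by
any invariant inner product. A \emph{moment map} is an equivariant map $\mu: V \to \fg$
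such that
\begin{equation} \label{eqn-moment}
  \nabla \ev{\mu,\xi}(x) = i \xi x \qquad (\xi \in \fg,\ x \in V).
\end{equation}
It is determined by the central element $\alpha = -\mu(0)$, which we call its
\emph{level}.

Unitary coordinates on $V$ and their duals identify $T^\ast V$ with
$\BC^n \times \BC^n$, which carries the three complex structures
\begin{equation}
  I(x,y) = (ix,iy), \qquad J(x,y) = (-\bar y, \bar x), \qquad K = IJ.
\end{equation}
Putting $I$, $J$ or $K$ in place of $i$ in (\ref{eqn-moment}) defines moment maps
$\mu_I, \mu_J, \mu_K$ for the induced action on $T^\ast V$, each with an arbitrary level.
The \emph{complex} and \emph{hyperk\"ahler} moment maps are $\muc = \mu_J + i\mu_K$ and
$\muhk = (\mu_I,\mu_J,\mu_K)$.

None of these maps need be proper, so before using their norm-squares as Morse functions
one has to show that descending gradient trajectories stay bounded. Fisher achieved this,
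for $|\mu|^2$ in general and for $|\muc|^2$ and $|\muhk|^2$ when $G$ is a torus, by
proving a gradient inequality that is uniform near an entire level set
(\cite[\S 2.3]{Fis14b}, also \cite[Theorem 4.7]{Fis14a}). His results on Kirwan
surjectivity for linear quotients and hypertoric varieties rest on this inequality. It
has recently also been used to find the optimal \loj--Simon exponent of the Yang--Mills
energy at the product connection on the two-torus \cite{AH26}.

\subsection{Summary of Results}

In Section \ref{sec-inequalities} we state Theorem \ref{thm-main}, which contains all
cases of Fisher's theorem, and discuss its relation to earlier work. The theorem compares
$f(x)$ with the nearest member of a fixed finite set, rather than with one value chosen
in advance. In this form the inequality can be checked one point at a time.

In Section \ref{sec-proof} we give the proof. The only estimate is Proposition
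\ref{prop-estimate}. Apart from linear algebra, we use just one standard fact: every
adjoint orbit of a compact group meets the Lie algebra of a given maximal torus.

\section{Global \loj\ Inequalities} \label{sec-inequalities}

\begin{theorem} \label{thm-main}
In the setting of \S\ref{sec-setup}, suppose that either
\begin{enumerate}
  \item[(a)] $G$ is any compact group and $f = |\mu|^2$ on $V$, or
  \item[(b)] $G$ is a torus and $f = |\muc|^2$ or $f = |\muhk|^2$ on $T^\ast V$.
\end{enumerate}
Then there are a non-empty finite set $S \subset \BR$ and a constant $C > 0$ such that,
at every point $p$,
\begin{equation} \label{eqn-main}
  \dist(f(p), S) \leq C \, |\nabla f(p)|^{4/3}.
\end{equation}
Consequently, with $k = C^{-3/4}$, each $f_c \geq 0$ admits an $\epsilon > 0$ such that
\begin{equation} \label{eqn-fisher}
  |f(p) - f_c| < \epsilon \quad \Longrightarrow \quad
  |\nabla f(p)| \geq k \, |f(p) - f_c|^{3/4}.
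\end{equation}
The constants $C$ and $k$ do not depend on the level, and at level zero one may take
$S = \{0\}$.
\end{theorem}

\begin{remark}
Fisher's theorem is the assertion (\ref{eqn-fisher}), with $k$ allowed to depend on $f_c$
and on the level. The exponent cannot be lowered in general: for the standard circle
action on $\BC$ at level zero, $f = |x|^4/4$ and $|\nabla f| = |x|^3$.
\end{remark}

\begin{remark} \label{rmk-earlier}
For a torus acting on $V$ at level zero, the inequality is due to Neeman
\cite[Theorem A.1]{Nee85}; a detailed account of his argument is given by Wallach
\cite{Wal16}. That argument covers the unit sphere by small neighborhoods, splits the Lie
algebra on each of them using a stabilizer, and inducts on the dimension of the torus.
Fisher reduces the general case to a torus and follows the same plan. To reach arbitrary
levels and arbitrary $f_c$, he adds a second covering argument, on a sphere in the Lie
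algebra, and a four-case estimate for affine maps.
\end{remark}

\begin{remark}
There are several related local results. Lerman \cite{Ler05}, following Duistermaat,
applies the classical \loj\ inequality to $|\mu|^2$, and Woodward \cite[Appendix]{Woo05}
derives a gradient inequality from the local model of a Hamiltonian action. In
optimization, the exponent $3/4$ appears at second-order stationary points of
least-squares problems in squared variables \cite{OLPW24, Ouy25}. We use none of these
results.
\end{remark}

The usual length argument of \loj\ turns (\ref{eqn-main}) into the control of the
gradient flow needed for Morse theory.

\begin{corollary}
For $f$ as in Theorem \ref{thm-main}, the forward trajectory of $-\nabla f$ from a point
$p$ has length at most $8\,(\# S)\, C^{3/4} f(p)^{1/4}$. In particular, it exists for all
positive time and converges.
\end{corollary}

\begin{proof}
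A non-constant trajectory contains no critical point, so it can be parameterized by the
value $s \in [0,f(p)]$ of $f$. Its speed in this parameter is $|\nabla f|^{-1}$, which by
(\ref{eqn-main}) is at most $C^{3/4} \sum_{\sigma \in S} |s-\sigma|^{-3/4}$. The integral
of $|s-\sigma|^{-3/4}$ over any interval of length $\ell$ is at most $8\ell^{1/4}$.
\end{proof}

\section{Proof of the Inequality} \label{sec-proof}

We first put the three moment maps of a torus into a common form.

\begin{definition} \label{def-diagonal}
Let $M$ and $E$ be Euclidean vector spaces. Call a map $\Phi: M \to E$ \emph{diagonal} if
\begin{equation} \label{eqn-diagonal}
  \Phi = \sum_{j=1}^N h_j u_j - \alpha,
\end{equation}
where $u_1, \dots, u_N, \alpha \in E$ are fixed vectors, and $h_1, \dots, h_N$ are smooth
real functions on $M$ which have pairwise orthogonal gradients and satisfy
$|h_j| \leq |\nabla h_j|^2$ everywhere.
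\end{definition}

\begin{lemma} \label{lemma-diagonal}
If $G$ is a torus, then $\mu$, $\muc$ and $\muhk$ are diagonal. In each case $\alpha$ is
the level, and the $u_j$ depend only on the weights of $V$.
\end{lemma}

\begin{proof}
Choose unitary coordinates in which $(\xi x)_j = -i \ev{w_j,\xi} x_j$, with weights
$w_j \in \fg$. Then (\ref{eqn-moment}) gives $\mu = \sum_j \frac12 |x_j|^2 w_j - \alpha$,
which is diagonal with $h_j = \frac12|x_j|^2$.

On $T^\ast V$, the element $\xi$ generates the vector field $\sum_j \ev{w_j,\xi} v_j$,
where $v_j$ equals $(-ix_j, iy_j)$ in the $j$th pair of coordinates and is zero in the
others. The functions
\begin{equation}
  h_{jI} = \tfrac12\left(|x_j|^2 - |y_j|^2\right), \qquad
  h_{jJ} = \mathrm{Im}(x_j y_j), \qquad
  h_{jK} = -\mathrm{Re}(x_j y_j)
\end{equation}
have gradients $(x_j,-y_j) = Iv_j$, $(i\bar y_j, i \bar x_j) = Jv_j$ and
$(-\bar y_j, -\bar x_j) = Kv_j$. These $3n$ vectors are pairwise orthogonal, and
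$|h_{jL}| \leq |x_j|^2 + |y_j|^2 = |\nabla h_{jL}|^2$ for $L = I,J,K$. Comparing
gradients shows that $\mu_L = \sum_j h_{jL} w_j - \alpha_L$, where $\alpha_L$ is the
level of $\mu_L$. Writing $e_I,e_J,e_K$ for the standard basis of $\BR^3$, we see that
\begin{equation}
  \muhk = \sum_{j,L} h_{jL} \, (w_j \otimes e_L) - \sum_L \alpha_L \otimes e_L
\end{equation}
is a diagonal map to $\fg \otimes \BR^3$. For $\muc$, omit the terms with $L = I$.
\end{proof}

\begin{proposition} \label{prop-estimate}
Let $\Phi$ be diagonal. For $A \subseteq \{1,\dots,N\}$, let $P_A$ be the orthogonal
projection of $E$ onto the span of $\{u_j : j \in A\}$. Then $f = |\Phi|^2$ satisfies
(\ref{eqn-main}) with
\begin{equation}
  S = \left\{ \, |\alpha - P_A \alpha|^2 \ : \ A \subseteq \{1,\dots,N\} \, \right\}
\end{equation}
and a constant $C$ depending only on $u_1, \dots, u_N$.
\end{proposition}

\begin{proof}
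The vector $P_A v$ vanishes when all the numbers $\ev{u_j,v}$, $j \in A$, vanish, so it
is a linear function of these numbers. As there are finitely many sets $A$, we can fix
$B \geq 1 + \sum_j |u_j|$, depending only on the $u_j$, such that
\begin{equation} \label{eqn-B}
  |P_A v| \leq B \max_{j \in A} |\ev{u_j,v}| \qquad \text{for all $A$ and all $v \in E$.}
\end{equation}
(An empty maximum is zero.)

Now fix a point $p$, evaluate all functions there, and put
\begin{equation}
  a_j = \ev{u_j,\Phi}, \qquad \delta = |\nabla f|^{2/3}.
\end{equation}
The terms of $\nabla f = 2 \sum_j a_j \nabla h_j$ are orthogonal, so for every $j$
\begin{equation} \label{eqn-product}
  |h_j| \, a_j^2 \leq |\nabla h_j|^2 a_j^2 \leq |\nabla f|^2 = \delta^3.
\end{equation}
Define
\begin{equation}
  A = \{ j : |a_j| \leq \delta \}, \qquad r = \sum_{j \notin A} h_j u_j.
\end{equation}
If $j \notin A$, then $|a_j| > \delta \geq 0$, and dividing (\ref{eqn-product}) by
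$|a_j|$ and by $a_j^2$ gives $|h_j a_j| \leq \delta^2$ and $|h_j| \leq \delta$. Summing
over $j \notin A$, and applying (\ref{eqn-B}) to $v = \Phi$, we obtain
\begin{equation} \label{eqn-three}
  |\ev{r,\Phi}| \leq N\delta^2, \qquad |r| \leq B\delta, \qquad |P_A \Phi| \leq B\delta.
\end{equation}

The component of $\Phi - r = \sum_{j \in A} h_j u_j - \alpha$ orthogonal to the image of
$P_A$ is $-(\alpha - P_A\alpha)$. By the Pythagorean theorem,
\begin{equation}
  |\Phi - r|^2 = |\alpha - P_A\alpha|^2 + |P_A\Phi - P_A r|^2,
\end{equation}
and expanding the left side gives
\begin{equation} \label{eqn-identity}
  f - |\alpha - P_A\alpha|^2 = 2\ev{r,\Phi} - |r|^2 + |P_A\Phi - P_A r|^2.
\end{equation}
By (\ref{eqn-three}), the right side has absolute value at most $(2N + 5B^2)\,\delta^2$.
Since $\delta^2 = |\nabla f|^{4/3}$, this proves (\ref{eqn-main}) with $C = 2N + 5B^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
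When $G$ is a torus, Lemma \ref{lemma-diagonal} and Proposition \ref{prop-estimate} give
(\ref{eqn-main}) for all three functions, with $C$ independent of the level and with
$S = \{0\}$ at level zero.

For general $G$ in case (a), let $T$ be a maximal torus. The orthogonal projection
$\mu_T$ of $\mu$ to $\ft$ is a moment map for $T$, which has level zero if $\mu$ does.
Put $f_T = |\mu_T|^2$. By (\ref{eqn-moment}),
\begin{equation}
  \nabla f(p) = 2i\,\mu(p)\,p, \qquad \nabla f_T(p) = 2i\,\mu_T(p)\,p.
\end{equation}
Both $f$ and $|\nabla f|$ are $G$-invariant and $\mu$ is equivariant, so after moving $p$
within its orbit we may assume that $\mu(p) \in \ft$. Then $\mu(p) = \mu_T(p)$, so $f$
and $f_T$ have the same value and the same gradient at $p$. Hence (\ref{eqn-main}) holds
for $f$, with the set $S$ and constant $C$ of $f_T$.

Finally, given $f_c$, choose $\epsilon > 0$ so that $|s - f_c| \geq 2\epsilon$ for all
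$s$ in the finite set $S \setminus \{f_c\}$. If $|f(p) - f_c| < \epsilon$, then no
element of $S$ is closer to $f(p)$ than $f_c$ is. Therefore
\begin{equation}
  |f(p) - f_c| \leq \dist(f(p),S) \leq C\,|\nabla f(p)|^{4/3},
\end{equation}
which is (\ref{eqn-fisher}).
\end{proof}

\begin{remark}
The reduction to a maximal torus is taken from Fisher \cite[\S 2.3.3]{Fis14b}, as is the
idea of treating $\muc$ and $\muhk$ through orthogonality of gradients. The vectors
$\alpha - P_A\alpha$ are familiar from the description of the critical sets
(\cite{Kir84}, \cite[\S 2.4.2]{Fis14b}). Sorting indices by comparison with a fractional
power of a residual is a known way of identifying active constraints in optimization
\cite{FFK98}. The contribution of this note is Proposition \ref{prop-estimate}, which
takes the place of the coverings, the induction and the case analysis described in Remark
\ref{rmk-earlier}.
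\end{remark}

\begin{thebibliography}{OLPW24}

\bibitem[AH26]{AH26}
T.~Amdeberhan and T.~H. H\`a.
Optimal {\L}ojasiewicz--Simon exponents and the intrinsic singularities of analytic
functionals. arXiv:2609.29918, 2026.

\bibitem[FFK98]{FFK98}
F.~Facchinei, A.~Fischer, and C.~Kanzow.
On the accurate identification of active constraints.
\emph{SIAM J. Optim.}, 9:14--32, 1998.

\bibitem[Fis14a]{Fis14a}
J.~Fisher.
Morse theory with the norm-square of a hyperk\"ahler moment map.
\emph{Q. J. Math.}, 65:149--173, 2014. arXiv:1205.4260.

\bibitem[Fis14b]{Fis14b}
J.~Fisher.
\emph{The Topology and Geometry of Hyperk\"ahler Quotients}.
PhD thesis, University of Toronto, 2014. arXiv:1611.01996.

\bibitem[Kir84]{Kir84}
F.~C. Kirwan.
\emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}.
Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Ler05]{Ler05}
E.~Lerman.
Gradient flow of the norm squared of a moment map.
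\emph{Enseign. Math.}, 51:117--127, 2005.

\bibitem[Nee85]{Nee85}
A.~Neeman.
The topology of quotient varieties.
\emph{Ann. of Math.}, 122:419--459, 1985.

\bibitem[OLPW24]{OLPW24}
W.~Ouyang, Y.~Liu, T.~K. Pong, and H.~Wang.
Kurdyka--{\L}ojasiewicz exponent via Hadamard parametrization.
arXiv:2402.00377, 2024.

\bibitem[Ouy25]{Ouy25}
W.~Ouyang.
Variational properties and KL exponent of square-transformed polyhedral composite
optimization. arXiv:2506.10110, 2025.

\bibitem[Wal16]{Wal16}
N.~R. Wallach.
On Neeman's gradient flows. arXiv:1605.00160, 2016.

\bibitem[Woo05]{Woo05}
C.~T. Woodward.
Localization for the norm-square of the moment map and the two-dimensional Yang--Mills
integral. \emph{J. Symplectic Geom.}, 3:17--54, 2005.

\end{thebibliography}

\end{document}
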